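\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Coded Shotgun Sequencing Without Assembly:\\ A Short Proof of the Capacity Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the shotgun sequencing channel, a binary codeword of length $n$ is observed through an unordered collection of substrings of length $\bar L\log n$, taken at random locations with coverage depth $c$. Ravi, Vahid and Shomorony showed that its capacity is $(1-e^{-c(1-1/\bar L)})^+$. We give a short, self-contained proof of this theorem. We treat roughly the first $\log n$ bits of each read as an address, and let $S$ be the set of positions covered by the remaining bits. One counting argument shows that the reads can be described with $|S|+o(n)$ bits. Another shows that, given the reads, a codeword with few repeats can be described with $n-|S|+o(n)$ bits. The capacity is therefore the limit of $|S|/n$. The proof needs no assembly step and no statistics of overlaps or islands, and it also yields a strong converse.
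\end{abstract}

\section{Introduction}
\label{sec:intro}

A shotgun sequencer reports many short pieces of a DNA molecule, called reads, without saying where they came from. Motahari, Bresler and Tse~\cite{MBT} determined how long and how numerous the reads must be for a random sequence to be recovered. When DNA is used to store data, the sequence can be chosen from a codebook, and the question becomes one of channel capacity.

Ravi, Vahid and Shomorony~\cite{RVS} formalized this question as the Shotgun Sequencing Channel (SSC). The input is a binary string of length $n$, and the output consists of $K$ randomly located reads of length $L=\bar L\log n$. With coverage depth $c=KL/n$, they proved that the capacity is
\begin{align}\label{eq:intro}
1-e^{-c(1-1/\bar L)}
\end{align}
for $\bar L>1$, and zero otherwise. They also observed that \eqref{eq:intro} is the fraction of the input that would be covered if every read were shortened by $\log n$ bits.

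In their proof, this expression appears only at the end of two separate calculations. For achievability, the decoder searches over ways of merging the reads into longer strings, called islands. The analysis uses four concentration lemmas and an integral, over overlap sizes, for the cost of merging. For the converse, a genie merges the reads whose overlap exceeds a threshold. One then controls the number of reads per island and the moments of the island lengths, imports an entropy bound for the torn-paper channel~\cite{TPCLP}, and optimizes the threshold.

In this paper we work with the shortened reads from the start. Take $m$ slightly larger than $\log n$, and call the $m$ bits before a position its \emph{context}. A read tells us which bit follows each of $L-m$ contexts. For example, with $m=3$, the read $011010$ gives the rules
\begin{align*}
011\to0,\qquad 110\to1,\qquad 101\to0 .
\end{align*}
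In a typical string almost every context occurs only once. Each distinct rule therefore saves one bit when the string is written out from left to right, \emph{even though we do not know where the rule will apply}. This gives achievability with no merging at all. For the converse, we note that there are so few possible contexts that a sorted list of $K$ of them takes only $o(n)$ bits. The first $m$ bits of the reads thus add essentially no information.

\textbf{Background and Related Work:}
Coverage calculations for shotgun sequencing go back to Lander and Waterman~\cite{LW}. Narayanan, Krishnan and Parekh~\cite{NKP} extended the achievability result of~\cite{RVS} to reads with erasures. They simplify parts of the analysis, but keep the search over merges and the overlap statistics. Ali, Narayanan and Krishnan~\cite{ANK} gave a streamlined converse for that model. Without erasures, their bound is $1-e^{-c}-(c/\bar L)e^{-c}$, which is strictly larger than \eqref{eq:intro}.

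Our achievability argument builds on the classical fact that a string with no repeated $m$-substring is determined by its $(m+1)$-substrings~\cite{Ukkonen}. The table of rules above is the feedback function of a shift register~\cite{Golomb}. Codes made of repeat-free strings were developed in~\cite{GM,EGYM}, and were used in~\cite{YBMY} for reads that cover the whole string with a guaranteed overlap. The step we add is Lemma~\ref{lem:list}, which counts the strings consistent with an \emph{incomplete} table. Codewords are then selected by Gilbert's greedy method~\cite{Gilbert}.

Our converse is closer to earlier work. Bounding capacity by counting multisets is the method of~\cite{HSRT}. The labeled runs in Section~\ref{sec:converse} are essentially the apparent islands of~\cite{LW,RVS}, taken at the threshold found to be optimal in~\cite{RVS}. Sorting fragments by their prefixes is a standard way to compress a set, and it is an ingredient in the recent work of Liu and Raviv~\cite{LR} on noisy torn-paper and shuffling channels. Here it replaces the entire analysis of island lengths. No result from these papers is assumed below.

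\section{Problem Setting}
\label{sec:setting}

We use the model of~\cite{RVS}. The input is a string $x\in\{0,1\}^n$, regarded as circular, so that positions are taken modulo $n$. The read length $L$ and the number of reads $K$ are positive integers satisfying
\begin{align*}
\frac{L}{\log n}\to\bar L,\qquad \frac{KL}{n}\to c
\end{align*}
as $n\to\infty$, for constants $\bar L,c>0$. In particular, $K=\Theta(n/\log n)$.

For a vector of starting points $t\in[1:n]^K$, let $\Y(x,t)$ be the multiset of the $K$ reads
\begin{align*}
(x_{t_j},x_{t_j+1},\dots,x_{t_j+L-1}),\qquad j=1,\dots,K.
\end{align*}
The channel draws $T$ uniformly from $[1:n]^K$, independently of the input, and outputs $\Y(x,T)$. We say that $x$ \emph{can produce} $\Y$ if $\Y=\Y(x,t)$ for some $t$.

A code of rate $R$ assigns a codeword to each of $\lceil 2^{nR}\rceil$ messages, and its decoder maps each output $\Y$ to an estimate $\hat W(\Y)$. Its error probability is $\Pr(\hat W\ne W)$, where the message $W$ is uniform. The capacity is the supremum of the rates at which this probability can be made to vanish as $n\to\infty$.

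\vspace{2mm}
\noindent\textbf{Notation:} Logarithms are to base $2$, $[i:j]=\{i,\dots,j\}$, and $y^+=\max(y,0)$. An \emph{arc} is a set of cyclically consecutive positions. Throughout, $n$ is assumed to be sufficiently large.

\section{Main Results}
\label{sec:main}

We prove the capacity theorem of~\cite{RVS} in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For all $c>0$ and $\bar L>0$, the capacity of the SSC is
\begin{align}\label{eq:cap}
C:=\left(1-e^{-c(1-1/\bar L)}\right)^+ .
\end{align}
Moreover, at rates below $C$ the error probability can be made to vanish uniformly over the messages, and at rates above $C$ the error probability of every sequence of codes tends to $1$.
\end{theorem}

Both directions use the same parameters,
\begin{align*}
m:=\min\left\{L-1,\ \lceil\log(n\log n)\rceil\right\},\qquad r:=\lceil 2n/\log n\rceil ,
\end{align*}
and the same random set.

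\begin{defn}
(Contexts and tails) The context of position $i$ in $x$ is the string $(x_{i-m},\dots,x_{i-1})$. The tail of the read starting at $t_j$ is the arc $[t_j+m:t_j+L-1]$. We write $S(t)$ for the union of the $K$ tails.
\end{defn}

The following is the only fact we need about the distribution of $T$. It is a second-moment calculation, given in Appendix~\ref{app:cov}.

\begin{lemma}\label{lem:cov}
(Coverage by tails) As $n\to\infty$, $|S(T)|/n\to C$ in probability.
\end{lemma}

A single estimate will account for all side information. Put $q:=\lceil 2n\log n\rceil$ and $s:=K+r$. The number of multisets of size at most $s$ drawn from a $q$-element set is
\begin{align}\label{eq:Q}
Q:=\binom{q+s}{s}\le\left(e\left(1+\frac qs\right)\right)^{s}=2^{o(n)},
\end{align}
since $s=\Theta(n/\log n)$ and $q/s=O(\log^2 n)$. Both $n$ and $2^m$ are at most $q$. Hence \emph{there are at most $Q$ choices for a set or multiset of at most $K+r$ positions, and likewise for $m$-bit strings in place of positions}.

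Section~\ref{sec:ach} establishes the achievability part of Theorem~\ref{thm:main}, and Section~\ref{sec:converse} establishes the converse.

\section{Achievability}
\label{sec:ach}

If $\bar L\le1$, then $C=0$ and there is nothing to prove. Assume that $\bar L>1$, so that $m=\lceil\log(n\log n)\rceil$.

\subsection{Using reads to predict bits}

We will take our codewords from among the strings with few repeated contexts.

\begin{defn}
(Good strings) A position of $x$ is repeated if some other position of $x$ has the same context. The string $x$ is good if it has at most $r$ repeated positions.
\end{defn}

\begin{lemma}\label{lem:good}
(Number of good strings) At least $2^{n-1}$ strings of length $n$ are good.
\end{lemma}

This follows from Markov's inequality; see Appendix~\ref{app:good}.

For an output $\Y$, let $U(\Y)$ be the set of $m$-bit strings that occur in some read of $\Y$ and are followed there by at least one more bit. If $\Y=\Y(x,t)$, then the context of every position in $S(t)$ belongs to $U(\Y)$. Positions that are not repeated have distinct contexts, so
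\begin{align}\label{eq:US}
|U(\Y(x,t))|\ge|S(t)|-r\qquad\text{for every good }x.
\end{align}
The next lemma shows that each element of $U(\Y)$ is worth one bit to the decoder.

\begin{lemma}\label{lem:list}
(Number of inputs) Any output $\Y$ can be produced by at most $Q\,2^{m+n-|U(\Y)|}$ good strings.
\end{lemma}

\begin{proof}
Write $U=U(\Y)$. For each $u\in U$, fix a bit $g(u)$ that follows $u$ in some read. The table $g$ depends only on $\Y$.

Let $x$ be a good string that can produce $\Y$. Call a position $i$ \emph{predicted} if its context $u$ lies in $U$, and \emph{mispredicted} if in addition $x_i\ne g(u)$. Since $x$ contains all the reads, every $u\in U$ is the context of some position of $x$ that carries the bit $g(u)$. This has two consequences. First, at least $|U|$ positions are predicted. Second, every mispredicted position is repeated, so there are at most $r$ of them.

We describe $x$ by
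\begin{enumerate}
\item the context of position $1$;
\item the set of mispredicted positions;
\item the bits at the positions that are not predicted, listed from left to right and padded with zeros to length $n-|U|$.
\end{enumerate}
From this description we recover $x_1,\dots,x_n$ in turn. On reaching position $i$, we know its context $u$ from item~1 and the bits already recovered. If $u\in U$, then $x_i$ is $g(u)$, flipped when $i$ appears in item~2. Otherwise $x_i$ is the next unused bit of item~3. The three items have at most $2^m$, $Q$ and $2^{n-|U|}$ possible values, respectively.
\end{proof}

\subsection{Choosing the codebook}

Fix $0<R<C$, choose $\ep>0$ with $R<C-2\ep$, and put $a:=n(C-2\ep)$. Call two distinct good strings \emph{confusable} if both can produce the same output $\Y$ with $|U(\Y)|\ge a$.

A given string can produce at most $Q$ outputs, because the output depends on $t$ only through the multiset of its entries. By Lemma~\ref{lem:list}, each good string is therefore confusable with at most $D:=Q^2\,2^{m+n-a}$ others.

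Select a good string as a codeword, remove it together with all strings confusable with it, and repeat until no good string remains. By Lemma~\ref{lem:good}, \eqref{eq:Q} and $D\ge1$, the number of codewords selected is at least
\begin{align*}
\frac{2^{n-1}}{D+1}\ge\frac{2^{a-m-2}}{Q^2}=2^{n(C-2\ep)-o(n)}\ge\lceil2^{nR}\rceil .
\end{align*}

The decoder outputs any codeword that can produce the observed $\Y$. No two codewords are confusable, so it is correct whenever $|U(\Y)|\ge a$. By \eqref{eq:US}, the error probability for every message is at most
\begin{align*}
\Pr\big(|S(T)|<a+r\big)\le\Pr\big(|S(T)|<n(C-\ep)\big),
\end{align*}
which tends to zero by Lemma~\ref{lem:cov}. Thus every rate below $C$ is achievable.

\section{Converse}
\label{sec:converse}

We now allow any $\bar L>0$ and arbitrary input strings. The plan is to show that the output almost always lies in one fixed set of about $2^{nC}$ elements. For an integer $0\le b<n$, define
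\begin{align*}
\mathcal O_b:=\big\{\Y(x,t):\ x\in\{0,1\}^n,\ t\in[1:n]^K,\ |S(t)|\le b\big\}.
\end{align*}

\begin{lemma}\label{lem:out}
(Number of outputs) $|\mathcal O_b|\le Q^3\,2^b$.
\end{lemma}

\begin{proof}
Fix $x$ and $t$ with $|S(t)|\le b$. Since $S(t)$ is a union of $K$ arcs and is not the whole circle, it splits into at most $K$ maximal arcs, which we call \emph{runs}. Every tail lies within one run. The \emph{label} of a run is the context of its first position.

Sort the runs in lexicographic order of their labels, breaking ties arbitrarily. Concatenate the bits of $x$ on the runs in this order, and pad with zeros to obtain a string $z$ of length $b$. We describe $\Y(x,t)$ by
\begin{enumerate}
\item the string $z$;
\item the set of positions of $z$ at which a run ends;
\item the multiset of labels;
\item the multiset of the $K$ positions of $z$ at which the tails begin.
\end{enumerate}
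Items~1 and~2 give the contents of the runs, in sorted order. Sorting item~3 then matches each run with its label. Finally, item~4 gives the reads: if a tail begins at the $p$th bit of a run, its read consists of bits $p$ through $p+L-1$ of the string formed by the label followed by the run. So the description determines $\Y(x,t)$. Item~1 has at most $2^b$ possible values, and each other item has at most $Q$.
\end{proof}

Fix $R>C$. Since $C<1$, we can choose $\ep>0$ with $C+\ep<\min(R,1)$. Put $b:=\lfloor n(C+\ep)\rfloor$ and consider any code of rate $R$.

If $|S(T)|\le b$, the output lies in $\mathcal O_b$. Decoding can then succeed only if $W$ is one of the at most $|\mathcal O_b|$ messages that the decoder assigns to elements of $\mathcal O_b$. Since $W$ is uniform, Lemma~\ref{lem:out} gives
\begin{align*}
\Pr(\hat W=W)\le\Pr\big(|S(T)|>b\big)+Q^3\,2^{b-nR}.
\end{align*}
The first term tends to zero by Lemma~\ref{lem:cov}, and the second by \eqref{eq:Q}. Hence the error probability tends to $1$, and Theorem~\ref{thm:main} is proved.

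\section{Conclusion}
\label{sec:conclusion}

We derived the capacity of the SSC from two descriptions, one of the input given the reads (Lemma~\ref{lem:list}) and one of the reads themselves (Lemma~\ref{lem:out}). Together they explain why the capacity equals the fraction of the input covered by the shortened reads. Both lemmas are deterministic, and the sampling model enters only through Lemma~\ref{lem:cov}.

As in~\cite{RVS}, the codes are not computationally efficient. Our argument also relies on contexts being read exactly, so it does not settle the capacity of the channel with erasures studied in~\cite{NKP,ANK}.

\begin{thebibliography}{99}
\footnotesize

\bibitem{MBT}
A.~S. Motahari, G.~Bresler, and D.~N.~C. Tse, ``Information theory of DNA shotgun sequencing,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, pp.~6273--6289, 2013.

\bibitem{RVS}
A.~N. Ravi, A.~Vahid, and I.~Shomorony, ``Coded shotgun sequencing,'' \emph{IEEE J. Sel. Areas Inf. Theory}, 2022. arXiv:2110.02868.

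\bibitem{TPCLP}
A.~N. Ravi, A.~Vahid, and I.~Shomorony, ``Capacity of the torn paper channel with lost pieces,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2021.

\bibitem{LW}
E.~S. Lander and M.~S. Waterman, ``Genomic mapping by fingerprinting random clones: A mathematical analysis,'' \emph{Genomics}, vol.~2, no.~3, pp.~231--239, 1988.

\bibitem{NKP}
H.~Narayanan, P.~Krishnan, and N.~Parekh, ``On achievable rates for the shotgun sequencing channel with erasures,'' arXiv:2401.16342, 2024.

\bibitem{ANK}
M.~I. Ali, H.~Narayanan, and P.~Krishnan, ``A converse for the capacity of the shotgun sequencing channel with erasures,'' arXiv:2509.21216, 2025.

\bibitem{Ukkonen}
E.~Ukkonen, ``Approximate string-matching with $q$-grams and maximal matches,'' \emph{Theoret. Comput. Sci.}, vol.~92, no.~1, pp.~191--211, 1992.

\bibitem{Golomb}
S.~W. Golomb, \emph{Shift Register Sequences}. Holden-Day, 1967.

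\bibitem{GM}
R.~Gabrys and O.~Milenkovic, ``Unique reconstruction of coded strings from multiset substring spectra,'' \emph{IEEE Trans. Inf. Theory}, 2019. arXiv:1804.04548.

\bibitem{EGYM}
O.~Elishco, R.~Gabrys, E.~Yaakobi, and M.~M\'edard, ``Repeat-free codes,'' \emph{IEEE Trans. Inf. Theory}, 2021. arXiv:1909.05694.

\bibitem{YBMY}
Y.~Yehezkeally, D.~Bar-Lev, S.~Marcovich, and E.~Yaakobi, ``Generalized unique reconstruction from substrings,'' \emph{IEEE Trans. Inf. Theory}, 2023. arXiv:2210.04471.

\bibitem{Gilbert}
E.~N. Gilbert, ``A comparison of signalling alphabets,'' \emph{Bell Syst. Tech. J.}, vol.~31, no.~3, pp.~504--522, 1952.

\bibitem{HSRT}
R.~Heckel, I.~Shomorony, K.~Ramchandran, and D.~N.~C. Tse, ``Fundamental limits of DNA storage systems,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017.

\bibitem{LR}
J.~Liu and N.~Raviv, ``The capacity of the noisy torn paper channel and the noisy shuffling channel,'' arXiv:2610.19300, 2026.

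\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:cov}}
\label{app:cov}

Let $\ell:=L-m$ be the length of a tail. Since $m/\log n\to\min(1,\bar L)$, we have $K\ell/n\to c(1-1/\bar L)^+$. Position $i$ lies outside $S(T)$ exactly when no starting point falls in the arc $[i-L+1:i-m]$, which has $\ell$ elements. The probability of this event is
\begin{align*}
(1-\ell/n)^K\to e^{-c(1-1/\bar L)^+}=1-C,
\end{align*}
so $E|S(T)|/n\to C$.

If two positions are at cyclic distance at least $\ell$, their arcs are disjoint. Both then lie outside $S(T)$ with probability $(1-2\ell/n)^K\le(1-\ell/n)^{2K}$, so the indicators of the two events have covariance at most $0$. There are fewer than $2\ell n$ other ordered pairs of positions, including equal ones, and each has covariance at most $1$. Hence $\operatorname{Var}(|S(T)|/n)\le2\ell/n\to0$, and Chebyshev's inequality gives the lemma. \hfill$\square$

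\section{Proof of Lemma~\ref{lem:good}}
\label{app:good}

Recall that here $m=\lceil\log(n\log n)\rceil\le n/2$. Let $X$ be uniform on $\{0,1\}^n$. Any two distinct positions can be written as $i$ and $i+d$ with $1\le d\le n/2$. Their contexts lie in the arc $[i-m:i+d-1]$, whose $m+d\le n$ positions are distinct. Reveal the bits of this arc in order. The two contexts agree exactly when each of the last $m$ bits equals the bit revealed $d$ steps earlier, which has probability $2^{-m}$.

The expected number of repeated positions is thus at most $n^2\,2^{-m}\le n/\log n\le r/2$. By Markov's inequality, $X$ is good with probability at least $1/2$. \hfill$\square$

\end{document}
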